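\documentclass[aps,12pt,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\I}{\mathcal I}\newcommand{\Ob}{\mathscr O}\newcommand{\dd}{\mathsf d}
\newcommand{\ft}{\mathfrak t}\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}\newcommand{\fy}{\mathfrak y}
\newcommand{\ot}{\otimes}\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\Cx}{\mathbb C^\times}
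\newcommand{\id}{\mathrm{id}}\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Torsorial actions on $G$-crossed extensions without modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the torsor method of Aasen, Bonderson, and Knapp so that it generates every $G$-crossed extension, with a given symmetry action, of an arbitrary braided finite tensor category $\cC$. The category may be degenerate and non-semisimple. The additional input consists of Azumaya algebras in the M\"uger center $\cE$ and a finite list of algebras depending only on $\cC$. We determine the redundancy of the method exactly, obtaining a classification in which the group of $G$-crossed extensions of $\cE$ replaces $H^3(G,\mathrm U(1))$. We also give a necessary and sufficient condition for a symmetry action to admit an extension. For fusion categories with Tannakian M\"uger center, the method reduces to four cochain equations and the existence condition to one cohomology class.
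\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $G$-crossed extension of a braided tensor category (BTC) $\cC$ adjoins a sector of symmetry defects for each element of a finite group $G$~\cite{Tur,ENO,BBCW}. Extensions of modular categories describe bosonic symmetry enriched topological phases. Degenerate categories, whose M\"uger center $\cE$ of transparent objects is nontrivial, arise when the phase contains local fermions or local charges of a further symmetry. In this paper a BTC is any braided finite tensor category over $\mathbb C$.

Aasen, Bonderson, and Knapp~\cite{ABK} showed how to pass from one extension, which we call the \emph{seed}, to others with the same symmetry action. Their torsor method attaches a ``phantom line'' $\ft(g,h)$ to each fusion vertex, taken from the group $\cA$ of invertible objects of $\cC$, and gives all basic data of the result. For modular $\cC$ it produces every extension with that action, with redundancies that they describe in part. Without modularity it is incomplete. For instance, $\mathrm{SU}(2)_4$ is a $\ZZ_2$-crossed extension of its integer-spin subcategory, with trivial action. Its defects have dimension $\sqrt3$, whereas the torsor method applied to the trivial extension yields only integer dimensions.

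Here we remove the modularity hypothesis. We allow phantom lines to be bimodules between Azumaya algebras, and determine which algebras are needed. Once the symmetry action is recorded together with its trivialization on $\cE$, algebras in $\cE$ suffice. Changing the trivialization requires only a fixed finite list of further algebras. This gives a complete classification with no overcounting (Theorem~\ref{main}). It also identifies the fusion categories for which the original method is complete (Corollary~\ref{sharp}). We then characterize when a seed exists (Theorem~\ref{exist}). For modular $\cC$, we give torsor data for the relabelings that act nontrivially on $\cC$, which were not computed in Ref.~\onlinecite{ABK}.

The Abelian construction goes back to Refs.~\onlinecite{ENO,CGPW,BC}. Its basis-free form, $G$-crossed zesting, relates precisely the extensions with the same homomorphism $G\to\Pic(\cC)$~\cite{zest}. What it misses is therefore measured by the kernel of $\partial:\Pic(\cC)\to\Aut(\cC)$. This map is bijective for nondegenerate $\cC$~\cite{ENO,DN13,SY}. Davydov and Nikshych~\cite{DN13,DN21} related its kernel to the braided Picard group, which they computed for symmetric and pointed fusion categories. They also showed that the $H^3$ torsor collapses by the image of a map from $H^1$. The group of extensions of $\cE$ was studied in Ref.~\onlinecite{Nik}. For $\cE=\mathrm{sVec}$, actions trivialized on $\cE$ are the fermionic, or locality-respecting, actions of Refs.~\onlinecite{GVR,ABK2,BB,LT}. For fusion categories, our Lemma~\ref{key} can also be extracted from the analysis of braided module categories by Johnson-Freyd and Reutter~\cite{JFR}. Our proof is direct and does not use semisimplicity.

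Section~\ref{sec:data} gives the construction and the main theorem. Sections~\ref{sec:cons} and~\ref{sec:compl} prove consistency and completeness. Section~\ref{sec:equiv} describes equivalences, and Section~\ref{sec:comp} uses the composition rule to finish the classification. Section~\ref{sec:exist} treats existence. Section~\ref{sec:ex} reduces the method to scalar equations for fusion categories with Tannakian $\cE$; in other cases our formulas remain at the level of morphisms. Appendix~\ref{sec:bg} fixes notation and states the known results (B1)--(B5) that we use.

\section{Basic data of the extended torsor method}
\label{sec:data}

Fix a seed $\cC^\times=\bigoplus_g\cC_g$ with $\cC_1=\cC$ and unit object $\I$. Its crossed braiding is $c_{x,y}:x\ot y\to{}^gy\ot x$ for $x\in\cC_g$. The action has structure maps
\[
\nu_g:{}^g(y\ot y')\to{}^gy\ot{}^gy',\qquad \mu_{g,h}:{}^g({}^hy)\to{}^{gh}y,
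\]
whose matrix elements are the $U$- and $\eta$-symbols. We often suppress these maps, along with the associator of the seed.

For an algebra $A$ in $\cC$, let ${}_A\cC_g$ be the category of left $A$-modules in $\cC_g$. If $x\in{}_A\cC_g$ and $y\in{}_B\cC_h$, then $x\ot y$ is a module over $A\ot{}^gB$, where ${}^gB$ reaches $y$ through $c_{x,B}^{-1}$. The same rule, that the second factor passes under the first, defines tensor products of algebras and of bimodules. We write $\odot$ for the tensor product over the algebra shared by two (bi)modules. For bimodules $S,T$ in $\cC$, the crossing $c^{-1}_{x,T}$ induces
\begin{equation}\label{inter}
(S\ot{}^gT)\odot(x\ot y)\;\cong\;(S\odot x)\ot(T\odot y).
\end{equation}

A \emph{torsor datum} $\dd=(A,\ft,X)$ consists of Azumaya algebras $A_g$ in $\cC$, invertible $(A_{gh},A_g\ot{}^gA_h)$-bimodules $\ft(g,h)$ in $\cC$, and bimodule isomorphisms
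\begin{equation}\label{X}
X_{g,h,k}:\ \ft(gh,k)\odot\big(\ft(g,h)\ot{}^{gh}A_k\big)\longrightarrow\ft(g,hk)\odot\big(A_g\ot{}^g\ft(h,k)\big).
\end{equation}
We require $A_1=\I$ and $\ft(g,1)=\ft(1,g)=A_g$, and that $X$ be the identity when one of its arguments is $1$.

The torsor functor $\cF_\dd$ sends $\cC^\times$ to the category $\widehat\cC^\times$ with sectors and fusion
\begin{equation}\label{fus}
\widehat\cC_g={}_{A_g}\cC_g,\qquad x\hot y=\ft(g,h)\odot(x\ot y)\qquad(x\in\widehat\cC_g,\ y\in\widehat\cC_h).
\end{equation}
By Eq.~\eqref{inter}, the objects $(x\hot y)\hot y'$ and $x\hot(y\hot y')$ are the source and target of $X_{g,h,k}$ applied to $x\ot y\ot y'$. With these identifications, the new associator is
\begin{equation}\label{assoc}
\widehat\alpha_{x,y,y'}=X_{g,h,k}\odot\id_{x\ot y\ot y'}.
\end{equation}
Objects $w\in\cC$ braid past defects by $c_{w,x}$, as before. By (B1), this determines the symmetry action and the remaining crossed braidings.

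When every $A_g$ lies in $\cE$, these too have simple expressions. For $e\in\cE$ there is a canonical identification ${}^ge=e$, under which $c_{x,e}=c_{e,x}^{-1}$ (Section~\ref{sec:compl}). Identify $A_g\ot A_h$ with $A_h\ot A_g$ by the braiding. Since $A_g$ is Azumaya, there are an invertible $(A_{ghg^{-1}},A_h)$-bimodule $\fq(g,h)$ and an isomorphism
\[
J_{g,h}:\ft(g,h)\to\ft(ghg^{-1},g)\odot\big(\fq(g,h)\ot A_g\big).
\]
We take both to be trivial if $g$ or $h$ is $1$. Then
\begin{equation}\label{braid}
\widehat\rho_g(y)=\fq(g,h)\odot{}^gy,\qquad \widehat c_{x,y}=J_{g,h}\odot c_{x,y}.
\end{equation}
The structure maps of the action can be read off, for any nonzero $x\in\widehat\cC_g$ and $x'\in\widehat\cC_h$, from
\begin{align}
\widehat\nu_g(y,y')\hot\id_x&=\widehat\alpha^{-1}(\id\hot\widehat c_{x,y'})\,\widehat\alpha\,(\widehat c_{x,y}\hot\id)\,\widehat\alpha^{-1}\,\widehat c^{\,-1}_{x,y\hot y'},\label{nu}\\
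\widehat\mu_{g,h}(y)\hot\id_{x\hot x'}&=\widehat c_{x\hot x',y}\,\widehat\alpha^{-1}(\id\hot\widehat c^{\,-1}_{x',y})\,\widehat\alpha\,(\widehat c^{\,-1}_{x,\widehat\rho_h(y)}\hot\id)\,\widehat\alpha^{-1}.\label{mu}
\end{align}
In the fusion case, the matrix elements of Eqs.~\eqref{assoc}--\eqref{mu} are the $\widehat F$-, $\widehat R$-, $\widehat U$-, and $\widehat\eta$-symbols. We call $\dd$ \emph{Abelian} if all $A_g=\I$; these are the data of Ref.~\onlinecite{ABK}. We call $\dd$ \emph{consistent} if $\widehat\alpha$ satisfies the pentagon equation.

The classification involves the following groups.
\begin{itemize}
\item $\Aut_\cE(\cC)$ consists of braided autoequivalences $\varphi$ equipped with a monoidal isomorphism $\varphi|_\cE\cong\id_\cE$, up to isomorphisms respecting it. The identifications ${}^ge=e$ lift the symmetry action of an extension to its \emph{refined action} $\rho:G\to\Aut_\cE(\cC)$. In the same way, $\partial$ lifts to $\partial_\cE:\Pic(\cC)\to\Aut_\cE(\cC)$.
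\item $\Phi$ is the kernel of $\Aut_\cE(\cC)\to\Aut(\cC)$. It is the cokernel of the restriction map $\Aut_\ot(\id_\cC)\to\Aut_\ot(\id_\cE)$, so it is finite and central. Put $\Phi_0=\Phi\cap\im\partial_\cE$. For each $z\in\Phi_0$, fix an Azumaya algebra $Q_z$ with $\partial_\cE Q_z=z$, taking $Q_1=\I$. We call these the \emph{flux algebras}.
\item $\cA_\cE$ is the group of monoidal automorphisms of $\id_\cC$ that are the identity on $\cE$.
\item $\cS(G)$ is the Abelian group of equivalence classes of $G$-crossed extensions of $\cE$~\cite{DN21,Nik}.
\end{itemize}
For modular $\cC$ we have $\Phi=1$, $\cA_\cE\cong\cA$, and $\cS(G)=H^3(G,\Cx)$. Unless stated otherwise, equivalences of extensions are the identity on $\cC$ and on $G$.

\begin{theorem}\label{main}
Let $\cC$ be any BTC, and let $\cC^\times$ be a seed with refined action $\rho$.
\begin{enumerate}
\item[(a)] Up to equivalence, the extensions with refined action $\rho$ are exactly the $\cF_\dd(\cC^\times)$ for consistent data with all $A_g\in\cE$.
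\item[(b)] Up to equivalence, the extensions with the same symmetry action $G\to\Aut(\cC)$ as the seed are exactly the $\cF_\dd(\cC^\times)$ for consistent data with $A_g=B_g\ot Q_{z(g)}$, where $B_g\in\cE$ is Azumaya and $z\in\Hom(G,\Phi_0)$.
\item[(c)] The monodromy of the phantom lines defines a map from the set of equivalence classes in (a) to $H^2_\rho(G,\cA_\cE)$. Each nonempty fiber carries a free and transitive action of
\[
\operatorname{coker}\big(\mathscr Z:Z^1_\rho(G,\cA_\cE)\to\cS(G)\big).
\]
The homomorphism $\mathscr Z$ is given by Eq.~\eqref{Z}, with any member of that fiber as the seed.
\end{enumerate}
\end{theorem}

Theorem~\ref{exist} determines which refined actions and which fibers occur.

\section{Consistency and the obstruction cocycle}
\label{sec:cons}

We first translate the extension theory of Refs.~\onlinecite{ENO,DN21} into torsor data.

\begin{lemma}\label{morita}
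For each $g$, the assignments $A\mapsto{}_A\cC_g$ and $T\mapsto T\odot-$ give an equivalence from the $2$-groupoid of Azumaya algebras, invertible bimodules, and bimodule isomorphisms to the $2$-groupoid of invertible $\cC$-module categories. Moreover, $\ot$ induces ${}_A\cC_g\boxtimes_\cC{}_B\cC_h\simeq{}_{A\ot{}^gB}\cC_{gh}$.
\end{lemma}

\begin{proof}
We have ${}_A\cC_g\simeq{}_A\cC\boxtimes_\cC\cC_g$ with $\cC_g$ invertible, so the first claim follows from (B2). The category ${}_A\cC_g\boxtimes_\cC{}_B\cC_h$ consists of objects of $\cC_g\boxtimes_\cC\cC_h\simeq\cC_{gh}$ with commuting actions of the monads $x\ot y\mapsto A\ot x\ot y$ and $x\ot y\mapsto x\ot B\ot y$. The crossing $c_{x,B}$ identifies the second monad with ${}^gB\ot-$, and their composite with $(A\ot{}^gB)\ot-$.
\end{proof}

Abbreviate relative products of phantom lines by juxtaposition. There are two isomorphisms from $\ft(ghk,l)\,\ft(gh,k)\,\ft(g,h)$ to $\ft(g,hkl)\,{}^g\ft(h,kl)\,{}^{gh}\ft(k,l)$ built from $X$. These bimodules are invertible, so the two differ by a scalar:
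\begin{equation}\label{pent}
\mu_{g,h}\;{}^gX_{h,k,l}\;X_{g,hk,l}\;X_{g,h,k}=\Ob_r(g,h,k,l)\;X_{g,h,kl}\;c^{-1}_{\ft(g,h),\,{}^{gh}\ft(k,l)}\;X_{gh,k,l}.
\end{equation}
Here identity factors are omitted, and $\mu_{g,h}$ acts on the last line.

\begin{proposition}\label{cons}
(i) The function $\Ob_r$ is a $4$-cocycle, and $\dd$ is consistent if and only if $\Ob_r=1$. In that case $\cF_\dd(\cC^\times)$ is a $G$-crossed extension, and Eqs.~\eqref{braid}--\eqref{mu} hold when all $A_g\in\cE$. A datum can be made consistent by rescaling $X$ if and only if $[\Ob_r]\in H^4(G,\Cx)$ is trivial.

(ii) Let $\cC'^\times$ be any extension of $\cC$. Let $A_g$ be any Azumaya algebras with $A_1=\I$ and $[A_g][\cC_g]=[\cC'_g]$ in $\Pic(\cC)$. Then $\cC'^\times\simeq\cF_\dd(\cC^\times)$ for a consistent datum with these algebras.
\end{proposition}

\begin{proof}
By Lemma~\ref{morita}, the sectors are invertible, $\hot$ induces module equivalences, and $\widehat\alpha$ is an isomorphism of module functors.

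Take defects $x,y,x',y'$ of degrees $g,h,k,l$. In each of their five bracketings, use Eq.~\eqref{inter} to move the phantom lines to the left. The associator of the last three defects becomes ${}^gX_{h,k,l}$, by naturality of $c_{x,-}$. The other four associators become the other four factors $X$ in Eq.~\eqref{pent}. In the bracketing $(x\hot y)\hot(x'\hot y')$, one adjacent associator moves $\ft(k,l)$ past $x\hot y$ in a single step, while the other moves it past $y$ and then $x$. By the heptagon equation of the seed, these moves differ by $\mu_{g,h}$ and the crossing with $\ft(g,h)$. Hence the two paths around the pentagon differ by $\Ob_r$.

Now (B1) shows that $\Ob_r$ is a cocycle and that a consistent datum gives an extension. Rescaling $X$ by a normalized $3$-cochain $\mathscr X$ multiplies $\Ob_r$ by $\mathrm d\mathscr X$.

Suppose that all $A_g\in\cE$. Naturality and $c_{A_g,{}^gy}=c^{-1}_{{}^gy,A_g}$ show that $c_{x,y}$ is linear over both $A_g$ and $A_h$, so $\widehat c_{x,y}$ is defined. For $w\in\cC$, it inherits from $c$ the identity $\widehat c_{x\ot w,y}=(\widehat c_{x,y}\ot\id_w)(\id_x\hot c_{w,y})$. By (B1), this characterizes the crossed braiding. Equations~\eqref{nu} and~\eqref{mu} are the heptagon equations solved for $\widehat\nu$ and $\widehat\mu$.

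For (ii), choose module equivalences $\cC'_g\simeq{}_{A_g}\cC_g$, equal to the identity for $g=1$, and transport the structure of $\cC'^\times$ along them. By Lemma~\ref{morita}, its tensor product has the form~\eqref{fus} for invertible bimodules $\ft(g,h)$. Its associator then has the form~\eqref{assoc} for unique $X_{g,h,k}$.
\end{proof}

\section{Completeness}
\label{sec:compl}

It remains to find the Azumaya algebras that preserve the symmetry action. For a tensor functor $\varphi:\cC\to\cC$, a \emph{$\varphi$-braiding} on ${}_A\cC$ is a natural isomorphism of $A$-modules $\tau_{m,w}:m\ot w\to\varphi(w)\ot m$, where $m\in{}_A\cC$ and $w\in\cC$, such that
\begin{align}
\tau_{m,v\ot w}&=(\id\ot\tau_{m,w})(\tau_{m,v}\ot\id),\label{h1}\\
\tau_{m\ot v,w}&=(\tau_{m,w}\ot\id)(\id\ot c_{v,w}).\label{h2}
\end{align}

Let $A$ be Azumaya. Equation~\eqref{h2} says that $\tau_{-,w}$ is an isomorphism of right module functors, and Eq.~\eqref{h1} then fixes the tensor structure of $\varphi$. By (B2), a pair $(\varphi,\tau)$ therefore exists and is unique up to unique isomorphism. This $\varphi$ is $\partial A$. For $e\in\cE$, the maps $c_{e,m}^{-1}$ also satisfy both equations. Hence there is a unique monoidal identification $\varphi(e)=e$ under which
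\begin{equation}\label{norm}
\tau_{m,e}=c_{e,m}^{-1}\qquad(e\in\cE).
\end{equation}
This defines $\partial_\cE A$. Composing the braidings of two module categories shows that $\partial_\cE$ is a homomorphism.

For a sector $\cC_g$, the map $\tau$ is the crossed braiding, so $\partial_\cE[\cC_g]=\rho_g$. The resulting identifications ${}^ge=e$ are compatible with $\mu_{g,h}$ because $c_{e,-}$ is a half-braiding. Thus the categorical action of an extension is trivialized on $\cE$. The refined action of $\cF_\dd(\cC^\times)$ is
\begin{equation}\label{newrho}
\widehat\rho_g=\partial_\cE(A_g)\,\rho_g .
\end{equation}

\begin{lemma}\label{key}
Let $A$ be a nonzero algebra in $\cC$, and let $\tau$ be an $\id$-braiding on ${}_A\cC$ satisfying Eq.~\eqref{norm}. There is a nonzero $n\in{}_A\cC$ with $\tau_{n,w}=c_{w,n}^{-1}$ for all $w\in\cC$. Its internal endomorphism algebra lies in $\cE$.
\end{lemma}

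\begin{proof}
Write $v_+=(v,c_{v,-})$ and $v_-=(v,c_{-,v}^{-1})$ for the two lifts of $v\in\cC$ to the Drinfeld center $\cZ(\cC)$. Take a nonzero $m\in{}_A\cC$. By Eq.~\eqref{h1}, $\tau_{m,-}$ is a half-braiding on its underlying object, which gives $m_\tau\in\cZ(\cC)$. Equation~\eqref{h2} says that $(m\ot v)_\tau=m_\tau\ot v_+$. Equation~\eqref{norm} says that $m_\tau$ centralizes $\cE$.

By (B3), $m_\tau$ is a quotient of some $u_-\ot v_+$. Dualizing gives a nonzero morphism $f:u_-\to m'_\tau$, where $m'=m\ot v^*$. Since $f$ respects half-braidings and $c$ is natural,
\[
(\tau_{m',w}-c_{w,m'}^{-1})(f\ot\id_w)=0\qquad(w\in\cC).
\]
The map in the first parentheses is $A$-linear. The equation therefore also holds for the $A$-linear extension $A\ot u\to m'$ of $f$. The image of that extension is the required $n$.

Let $B=\underline{\End}(n)$, with evaluation $\mathrm{ev}:n\ot B\to n$. Put $\sigma_{m,w}=c_{w,m}\tau_{m,w}$. Then $\sigma_{n,w}=\id$, and Eq.~\eqref{h2} gives $\sigma_{n\ot B,w}=\id_n\ot c_{w,B}c_{B,w}$. Naturality of $\sigma$ yields
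\[
(\mathrm{ev}\ot\id_w)(\id_n\ot c_{w,B}c_{B,w})=\mathrm{ev}\ot\id_w .
\]
By the definition of $B$ and duality, $\beta\mapsto(\mathrm{ev}\ot\id_w)(\id_n\ot\beta)$ is a bijection from $\Hom(y,B\ot w)$ to $\Hom_A(n\ot y,n\ot w)$ for every $y$. Hence $c_{w,B}c_{B,w}=\id$.
\end{proof}

The same lemma supplies the phantom lines. They can be non-Abelian, but their monodromy is still a character.

\begin{lemma}\label{char}
Let $A,B\in\cE$ be Azumaya, and let $T$ be an invertible $(A,B)$-bimodule in $\cC$. There is a unique $\chi_T\in\cA_\cE$ with
\[
c_{w,T}\,c_{T,w}=\id_T\ot\chi_T(w)\qquad(w\in\cC).
\]
It is multiplicative under $\ot$ and $\odot$, satisfies $\chi_{{}^gT}={}^g\chi_T$, and is trivial exactly when $T\in\cE$. Every $\chi\in\cA_\cE$ is the character of an invertible $(T_\chi\ot T_\chi^*,\I)$-bimodule $T_\chi$ with $T_\chi\ot T_\chi^*\in\cE$.
\end{lemma}

\begin{proof}
The double braiding is a bimodule map because $A$ and $B$ are transparent. By (B2), $w\mapsto T\ot w$ is an equivalence $\cC\to{}_A\cC_B$, so the double braiding has the stated form. The hexagon equations show that $\chi_T$ is monoidal and is multiplicative under $\ot$. It is multiplicative under $\odot$ because $T\odot T'$ is a nonzero quotient of $T\ot T'$. The next two properties follow from the definition.

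Given $\chi$, apply Lemma~\ref{key} with $A=\I$ and $\tau_{m,w}=c_{m,w}(\id\ot\chi(w)^{-1})$. We obtain a nonzero object $T_\chi$ with monodromy $\chi$. Its dual has monodromy $\chi^{-1}$, so $T_\chi\ot T_\chi^*$ is transparent. Finally, any nonzero object $T$ is a Morita equivalence between $T\ot T^*$ and $\I$.
\end{proof}

\begin{theorem}\label{seq}
For every BTC there is an exact sequence
\begin{equation}\label{exact}
1\to\Inv(\cE)\to\cA\to\cA_\cE\xrightarrow{\ \delta\ }\Pic(\cE)\to\Pic(\cC)\xrightarrow{\ \partial_\cE\ }\Aut_\cE(\cC),
\end{equation}
where $\delta(\chi)=[T_\chi\ot T_\chi^*]$. An element $\varphi$ lies in $\im\partial_\cE$ if and only if $\id\boxtimes_\cE\varphi$ extends from $\cC\boxtimes_\cE\cC^\rev\subset\cZ(\cC)$ to a braided autoequivalence of $\cZ(\cC)$.
\end{theorem}

\begin{proof}
If $A\in\cE$, then $\tau=c$ is an $\id$-braiding on ${}_A\cC$ satisfying Eq.~\eqref{norm}, so $\partial_\cE A=1$. Conversely, let $\partial_\cE A=1$. By Lemma~\ref{key} and (B2), $A$ is Morita equivalent to $\underline{\End}(n)\in\cE$, and this algebra is Azumaya in $\cE$. This proves exactness at $\Pic(\cC)$.

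Let $T$ and $T'$ be invertible $(A,B)$- and $(A',B')$-bimodules as in Lemma~\ref{char}, with the same character. Then $T\ot T'^{-1}$ is a Morita equivalence inside $\cE$ between $A\ot B'$ and $B\ot A'$. Hence $\delta(\chi_T)=[A][B]^{-1}$ is a well-defined homomorphism. Its image consists of the classes that become trivial in $\cC$. Moreover, $\delta(\chi)=1$ exactly when $T_\chi$ can be composed with a transparent invertible bimodule to give an $(\I,\I)$-bimodule. That happens exactly when $\chi$ is the character of an element of $\cA$. Exactness at $\cA$ is part of Lemma~\ref{char}.

The last statement follows from (B3) and (B4).
\end{proof}

In the unitary fusion setting, the sequence continues one step further. The minimal modular extensions of $\cC\boxtimes_\cE\cC^\rev$ form a torsor over the group $\mathrm{Mext}(\cE)$ of those of $\cE$~\cite{LKW}, and $\cZ(\cC)$ is one of them. Precomposition with $\id\boxtimes_\cE\varphi$ commutes with this action, so it is translation by an element $o(\varphi)$. The kernel of the homomorphism $o:\Aut_\cE(\cC)\to\mathrm{Mext}(\cE)$ is $\im\partial_\cE$.

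\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
By Proposition~\ref{cons}(ii), every extension is some $\cF_\dd(\cC^\times)$, and each $A_g$ with $g\neq1$ may be chosen freely in its Morita class. By Eq.~\eqref{newrho}, the refined action is unchanged exactly when every $A_g$ lies in $\ker\partial_\cE$. Theorem~\ref{seq} now gives (a).

The action $G\to\Aut(\cC)$ is unchanged exactly when every $z(g)=\partial_\cE A_g$ lies in $\Phi_0$. In that case $z$ is a homomorphism, because $\rho$ and $\widehat\rho$ are homomorphisms and $\Phi$ is central. Since $[A_g][Q_{z(g)}]^{-1}\in\ker\partial_\cE$, Theorem~\ref{seq} gives (b).
\end{proof}

\begin{corollary}\label{sharp}
Let $\cC$ be fusion. Then
\[
|\ker\partial|=|\Phi_0|\,\frac{|\Pic(\cE)|\,|\cA|}{|\cA_\cE|\,|\Inv(\cE)|}.
\]
Abelian data generate all extensions with the symmetry action of the seed, for every finite $G$ and every seed, if and only if $\Phi_0=1$ and $\delta$ is surjective.
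\end{corollary}

\begin{proof}
By Eq.~\eqref{exact}, $\ker\partial$ has a subgroup $\operatorname{coker}\delta$ with quotient $\Phi_0$, which gives the formula. If $\ker\partial=1$, we may take all $A_g=\I$ in Proposition~\ref{cons}(ii).

Otherwise choose $\cM\in\ker\partial$ of order $n>1$. It acts trivially on $\cA$. The obstruction in $H^3(\ZZ_n,\cA)$ attached to $\ZZ_n\to\Pic(\cC)$ is therefore killed by inflation to $G=\ZZ_{n|\cA|}$. Since also $H^4(G,\Cx)=0$, some extension with trivial symmetry action has $\cM$ as a sector. Abelian data do not change the sectors as module categories, so they cannot produce this extension from $\cC\boxtimes\mathrm{Vec}_G$.
\end{proof}

\section{Equivalences of extensions}
\label{sec:equiv}

By (B1) and Lemma~\ref{morita}, an equivalence $\cF_\dd(\cC^\times)\to\cF_{\dd'}(\cC^\times)$ has the form $x\mapsto\fz(g)\odot x$. Here the $\fz(g)$ are invertible $(A'_g,A_g)$-bimodules with $\fz(1)=\I$. Its tensor structure consists of isomorphisms
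\begin{equation}\label{relabel}
\ft'(g,h)\odot\big(\fz(g)\ot{}^g\fz(h)\big)\cong\fz(gh)\odot\ft(g,h)
\end{equation}
that carry $X$ to $X'$. We call such an equivalence a \emph{relabeling}. Conversely, given $\dd$ and any family $\fz$, solving Eq.~\eqref{relabel} for $\ft'$ and transporting $X$ gives a relabeled datum $\dd'$. If all the algebras lie in $\cE$, Lemma~\ref{char} applied to Eqs.~\eqref{X} and~\eqref{relabel} gives
\begin{equation}\label{chi}
\mathrm d\chi_\ft=1,\qquad \chi_\ft=\chi_{\ft'}\,\mathrm d\chi_\fz .
\end{equation}

Thus $[\chi_\ft]\in H^2_\rho(G,\cA_\cE)$ depends only on the equivalence class of the extension. This is the map in Theorem~\ref{main}(c), and it records the change of symmetry fractionalization. Indeed, take $y\in\cC$ in Eq.~\eqref{mu}. The only nontrivial associator there carries $y$ over $\ft(g,h)$, and $\widehat c_{x\hot x',y}$ carries it back underneath. On $\cC$ we therefore have
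\begin{equation}\label{frac}
\widehat\nu_g=\nu_g,\qquad\widehat\mu_{g,h}=\chi_{\ft(g,h)}\,\mu_{g,h}.
\end{equation}

Bimodules also describe equivalences that act nontrivially on $\cC$. (Such equivalences of graded fusion categories were studied in Ref.~\onlinecite{EM}.) Let $Q$ be an Azumaya algebra, and let $\fy(g)$ be invertible $(Q,{}^gQ)$-bimodules with $\fy(1)=Q$. In the rest of this section, an algebra acts on the right of $\fy\ot x$ by passing under $x$. By (B2), there are unique $\ft(g,h)\in\cA$ admitting isomorphisms
\begin{equation}\label{y}
\fy(g)\odot{}^g\fy(h)\cong\fy(gh)\ot\ft(g,h).
\end{equation}
Choose these to be trivial when $g$ or $h$ is $1$. The two ways of reducing $\fy(g)\odot{}^g\fy(h)\odot{}^{gh}\fy(k)$ by Eq.~\eqref{y} differ by $\id\ot X_{g,h,k}$ for a unique $X$. Call the resulting Abelian datum $\dd_Q$.

\begin{proposition}\label{outer}
The datum $\dd_Q$ is consistent, and there is a grading-preserving $G$-crossed equivalence $\cC^\times\to\cF_{\dd_Q}(\cC^\times)$ that restricts to $\partial Q$ on $\cC$. If $\cC$ is nondegenerate and $\dd$ is Abelian and consistent, then a grading-preserving $G$-crossed equivalence $\cC^\times\to\cF_\dd(\cC^\times)$ exists if and only if $\dd$ is a relabeling of some $\dd_Q$.
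\end{proposition}

\begin{proof}
We compare two functors into the category of $Q$-bimodules in $\cC^\times$. The first is $\Psi(x)=x\ot Q$, with left action through $c_{Q,x}$. It is a graded tensor functor and an equivalence in degree $1$, hence an equivalence. The second is $\Theta(x)=\fy(g)\ot x$ for $x\in\cC_g$. It is an equivalence because the bimodules of degree $g$ form ${}_Q\cC_{{}^gQ}\boxtimes_\cC\cC_g$, and $\fy(g)$ freely generates the first factor. Equation~\eqref{y} gives
\[
\Theta(x)\odot\Theta(y)\cong\Theta\big(\ft(g,h)\ot x\ot y\big).
\]
By the definition of $X$, these isomorphisms carry the associator of $\odot$ to $\widehat\alpha$. Thus $\dd_Q$ is consistent and $\Theta^{-1}\Psi$ is monoidal.

Next we compare half-braidings. A $Q$-bimodule $T$ in $\cC$ braids past $\Psi(x)$ by
\[
T\odot\Psi(x)\cong T\ot x\xrightarrow{c_{T,x}}x\ot T\cong\Psi(x)\odot T,
\]
naturally in $T$. For $T=\Psi(w)$ this is $\Psi(c_{w,x})$. For $T=\Theta(w)$ and any bimodule $N$, we have $T\odot N\cong w\ot N$ and $N\odot T\cong N\ot w$. The displayed map is then $c_{w,N}$ for $N=\Psi(x)$, and hence for all $N$ by naturality. Taking $N=\Theta(x)$ gives $\Theta(c_{w,x})$. So $\Theta^{-1}\Psi$ respects the half-braidings, and it is $G$-crossed by (B1).

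On ${}_Q\cC$, the bimodule $\Psi(w)$ acts as $-\ot w$ and $\Theta(w)$ acts as $w\ot-$. Hence $\Theta^{-1}\Psi$ restricts to $\partial Q$.

Finally, let $\cC$ be nondegenerate, and suppose an equivalence $\cC^\times\to\cF_\dd(\cC^\times)$ restricts to $\varphi$. Then $\varphi$ commutes with each $\rho_g$ in $\Aut(\cC)$. Write $\varphi=\partial Q$ using (B4). Since $\partial({}^gQ)=\rho_g\varphi\rho_g^{-1}=\varphi$ and $\partial$ is injective, the $\fy(g)$ exist. The induced equivalence $\cF_{\dd_Q}(\cC^\times)\to\cF_\dd(\cC^\times)$ is the identity on $\cC$, so it is a relabeling.
\end{proof}

The case $Q=\I$ gives the $1$-cochain relabelings of Ref.~\onlinecite{ABK}.

\section{Composition and classification}
\label{sec:comp}

In this section all algebras lie in $\cE$. Apply a consistent datum $\dd$ to the seed, and then apply $\dd'$ to the result. An $A'_g$-module in ${}_{A_g}\cC_g$ is an $A'_g\ot A_g$-module in $\cC_g$. Using Eqs.~\eqref{fus} and~\eqref{assoc} twice gives $\cF_{\dd'}\cF_\dd=\cF_{\dd'\ot\dd}$. The datum $\dd'\ot\dd$ has algebras $A'_g\ot A_g$, phantom lines $\ft'(g,h)\ot\ft(g,h)$, and isomorphisms
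\begin{equation}\label{compose}
c_{{}^g\ft'(h,k),\,\ft(g,hk)}\;(X'_{g,h,k}\ot X_{g,h,k})\;c^{-1}_{\ft'(g,h),\,\ft(gh,k)} .
\end{equation}
The two crossings come from associators of $\cF_\dd(\cC^\times)$ whose first argument is a line $\ft'$. In particular, the classes $[\chi_\ft]$ multiply under composition.

Call a datum or relabeling \emph{transparent} if all its algebras and bimodules lie in $\cE$. The action of $G$ on $\cE$ is trivialized, so transparent data and their consistency do not depend on the seed. Apply Proposition~\ref{cons} and Eq.~\eqref{relabel} to the seed $\cE\boxtimes\mathrm{Vec}_G$ for $\cE$. They identify $\cS(G)$ with the consistent transparent data modulo transparent relabelings, with product $\ot$. Hence $\cS(G)$ acts on the equivalence classes of extensions of $\cC$. For $\cE=\mathrm{Vec}$, this action is the gluing of symmetry protected phases.

Given $\chi\in Z^1_\rho(G,\cA_\cE)$, put $T_g=T_{\chi(g)}$ with $T_1=\I$. Relabeling the trivial datum by $\fz(g)=T_g$ gives a consistent datum with
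\begin{equation}\label{Z}
A_g=T_g\ot T_g^*,\qquad\ft(g,h)=T_{gh}\ot(T_g\ot{}^gT_h)^*.
\end{equation}
Its $X$ is obtained by identifying both sides of Eq.~\eqref{X} with $T_{ghk}\ot(T_g\ot{}^gT_h\ot{}^{gh}T_k)^*$. The datum is transparent by Eq.~\eqref{chi}. Let $\mathscr Z(\chi)\in\cS(G)$ be its class.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Transparent data have $\chi_\ft=1$, so $\cS(G)$ preserves each fiber. Since the invariants multiply under composition, we may take any member of a given fiber as the seed. Every other member is then $\cF_\dd(\cC^\times)$ with $\chi_\ft=\mathrm d\xi$, for a normalized $1$-cochain $\xi$. Relabel $\dd$ by $\fz(g)=T_{\xi(g)}\ot A_g$. By Eq.~\eqref{chi} and Lemma~\ref{char}, the result is transparent. Thus $\cS(G)$ acts transitively on the fiber.

Suppose two relabelings $\fz,\fz'$ of the trivial datum have the same character $\chi\in Z^1_\rho(G,\cA_\cE)$. Then $\fz'\odot\fz^{-1}$ is a transparent relabeling between their targets. So every such relabeling leads to the class $\mathscr Z(\chi)$, which is in particular well defined.

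A transparent datum fixes the class of the seed exactly when it is a relabeling of the trivial datum. In that case $\mathrm d\chi_\fz=1$ by Eq.~\eqref{chi}. The stabilizer is therefore $\im\mathscr Z$.

Finally, let $\fz,\fz'$ relabel the trivial datum to transparent data $\dd,\dd'$. Then $A_g\ot\fz'(g)$ relabels $\dd$ to $\dd\ot\dd'$. Its composite with $\fz$ has character $\chi_\fz\chi_{\fz'}$. Hence $\mathscr Z$ is a homomorphism.
\end{proof}

\section{Existence of a seed}
\label{sec:exist}

By Section~\ref{sec:compl}, a categorical action of $G$ on $\cC$ can come from an extension only if its restriction to $\cE$ is trivializable. Fix a trivialization. It embeds $\cE$ in the equivariantization $\cC^G$, and we can form the BTC
\[
\cB=\cC^G\boxtimes_\cE\cC^\rev=(\cC\boxtimes_\cE\cC^\rev)^G .
\]
This category has dimension $|G|(\dim\cC)^2/\dim\cE$ and M\"uger center $\cE^G=\cE\boxtimes\Rep G$. A \emph{minimal nondegenerate extension} of $\cB$ is thus an embedding into a nondegenerate BTC of dimension $|G|^2(\dim\cC)^2$.

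\begin{theorem}\label{exist}
A categorical action of $G$ on a BTC $\cC$, together with a trivialization on $\cE$, is induced by a $G$-crossed extension if and only if $\cC^G\boxtimes_\cE\cC^\rev$ has a minimal nondegenerate extension.
\end{theorem}

\begin{proof}
Suppose $\cC^\times$ exists. Embed $\cC$ in $\cZ(\cC^\times)$ by $w\mapsto(w,c_{w,-})$. Embed $(\cC^G)^\rev$ by giving an equivariant object $(w,f_g:{}^gw\to w)$ the half-braiding inverse to $(f_g\ot\id)c_{x,w}$, for $x\in\cC_g$. These two subcategories centralize each other. They meet in the objects satisfying $(f_g\ot\id)c_{x,w}=c_{w,x}^{-1}$, that is, in $\cE$ with its canonical trivialization. By (B3) they generate $\cB^\rev$. The category $\cZ(\cC^\times)^\rev$ is nondegenerate and has the required dimension.

Conversely, let $\cB\subset\cM$ be a minimal nondegenerate extension. Let $\cN$ be the centralizer of $\cC^\rev$ in $\cM$. It contains $\cC^G\supset\Rep G$, and $\dim\cN=|G|^2\dim\cC$ by (B3). The centralizer of $\Rep G$ in $\cN$ is the centralizer of $\cC^\rev\boxtimes\Rep G$ in $\cM$. It has dimension $|G|\dim\cC$ and contains $\cC^G$, so it equals $\cC^G$.

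By (B5), the de-equivariantization $\cN_G$ is a $G$-crossed BTC whose trivial sector is $\cC$ with the given action. Its dimension is $|G|\dim\cC$, so its grading is faithful. Since $\cE\subset\cC^\rev$ centralizes $\cN$, we have $(f_g\ot\id)c_{x,e}=c_{e,x}^{-1}$ for $e\in\cE$. Hence the canonical trivialization is the given one.
\end{proof}

By Eq.~\eqref{frac}, the fiber over $[\chi]$ in Theorem~\ref{main}(c) is nonempty exactly when the action with structure maps $\nu$ and $\chi\mu$ satisfies this criterion.

\section{Example: Tannakian M\"uger center}
\label{sec:ex}

Let $\cC$ be fusion with $\cE=\Rep K$, so that $\cC=\cD^K$ with $\cD$ nondegenerate. By de-equivariantization, an action of $G$ on $\cC$ trivialized on $\cE$ is the same as an action of $K\times G$ on $\cD$ extending that of $K$. We have $\cA_\cE=\Inv(\cD)^K$. Also $\cS(G)\cong H^3(K\times G,\Cx)/H^3(K,\Cx)$~\cite{Nik}. Write $\Ob_K$ and $\Ob_{K\times G}$ for the $H^4$ obstructions of the two actions on $\cD$, and $\mathrm{pr}:K\times G\to K$ for the projection.

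\begin{corollary}
The action comes from a $G$-crossed extension of $\cC$ if and only if $[\Ob_{K\times G}]=\mathrm{pr}^*[\Ob_K]$. Suppose that it does, and change the trivialization by $z\in\Hom(G,Z(K))$. The new action comes from an extension if and only if $m_z^*[\Ob_K]=\mathrm{pr}^*[\Ob_K]$, where $m_z(\kappa,g)=\kappa z(g)$.
\end{corollary}

\begin{proof}
Here $\cB=(\cD\boxtimes\cD^\rev)^{K\times G}$, where the group acts on the second factor through $\mathrm{pr}$. By (B5), $\cB$ has a minimal nondegenerate extension exactly when the obstruction $[\Ob_{K\times G}]\,\mathrm{pr}^*[\Ob_K]^{-1}$ of this action vanishes.

Now precompose the action on $\cD$ with $(\kappa,g)\mapsto(\kappa z(g),g)$. The equivariant structure maps at $z(g)$ identify the old and new actions of $G$ on $\cD^K$, and they restrict to $z(g)$ on $\Rep K$. So this precomposition is the change of trivialization. It replaces $[\Ob_{K\times G}]=\mathrm{pr}^*[\Ob_K]$ by $m_z^*[\Ob_K]$.
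\end{proof}

A seed has the form $(\cD^\times)^K$, where $\cD^\times$ is a $G$-crossed extension of $\cD$ with a commuting $K$-action. Below, $\kappa,\lambda\in K$, and the symbols of $\cD^\times$ follow the conventions of Refs.~\onlinecite{BBCW,ABK}.

\begin{corollary}\label{skeletal}
All extensions with the refined action of the seed arise from $\ft\in Z^2_\rho(G,\Inv(\cD)^K)$ and normalized $\Cx$-valued cochains $\mathscr X(g,h,l)$, $u_\kappa(g,h)$, $v_g(\kappa,\lambda)$ satisfying
\begin{align}
\mathrm d_Kv_g&=1,\label{e1}\\
\frac{u_\kappa(g,h)\,u_\lambda(g,h)}{u_{\kappa\lambda}(g,h)}\,\frac{v_g(\kappa,\lambda)\,v_h(\kappa,\lambda)}{v_{gh}(\kappa,\lambda)}&=\eta_{\ft(g,h)}(\kappa,\lambda),\label{e2}\\
\frac{u_\kappa(h,l)\,u_\kappa(g,hl)}{u_\kappa(gh,l)\,u_\kappa(g,h)}&=\frac{\eta_{{}^g\ft(h,l)}(g,\kappa)}{\eta_{{}^g\ft(h,l)}(\kappa,g)}\,\frac{U_\kappa(\ft(gh,l),\ft(g,h))}{U_\kappa(\ft(g,hl),{}^g\ft(h,l))},\label{e3}\\
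\mathrm d_G\mathscr X&=\Ob_r(\ft)^{-1}.\label{e4}
\end{align}
Here $\Ob_r(\ft)$ is the scalar in Eq.~\eqref{pent} when $X$ has coefficient $1$ in the chosen vertex bases. Each solution gives the extension $\cF_{\ft,\mathscr X}(\cD^\times)^K$, where $K$ permutes labels as before and acts with
\begin{align*}
\widehat U_\kappa(a_g,b_h;c_{gh})&=u_\kappa(g,h)\,U_\kappa(\ft(g,h),c'_{gh};c_{gh})\,U_\kappa(a_g,b_h;c'_{gh}),\\
\widehat\eta_{a_g}(\kappa,\lambda)&=v_g(\kappa,\lambda)\,\eta_{a_g}(\kappa,\lambda),
\end{align*}
for $c'_{gh}=\bar\ft(g,h)\ot c_{gh}$.
\end{corollary}

\begin{proof}
We unpack the data in Theorem~\ref{main}(a). An Azumaya algebra in $\Rep K$ is $\End(V_g)$ for a projective representation $V_g$. Call its multiplier $v_g^{-1}$, which gives Eq.~\eqref{e1}.

As a bimodule in $\cD$, a phantom line is $V_{gh}\ot\ft(g,h)\ot V_g^*\ot V_h^*$ with $\ft(g,h)$ invertible. A compatible equivariant structure is the product of the projective actions with isomorphisms ${}^\kappa\ft(g,h)\to\ft(g,h)$. Let $u_\kappa(g,h)$ be their coefficients. Equation~\eqref{e2} says that the total multiplier is trivial.

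The isomorphism $X$ has a single coefficient $\mathscr X$, so consistency is Eq.~\eqref{e4}. Applying $\kappa$ multiplies this coefficient by $U_\kappa(\ft(g,hl),w)/U_\kappa(\ft(gh,l),\ft(g,h))$, where $w={}^g\ft(h,l)$. The induced structure map of $w$ has coefficient $u_\kappa(h,l)\,\eta_w(\kappa,g)/\eta_w(g,\kappa)$. Hence $X$ is $K$-equivariant exactly when Eq.~\eqref{e3} holds.

Finally, an object of $\widehat\cC_g$ is $V_g\ot a$, where $a\in\cD_g$ is projectively equivariant with multiplier $v_g$. This gives $\widehat\eta$. Applying $\kappa$ to a splitting vertex $c\to\ft(g,h)\ot a\ot b$, and then the structure map of $\ft(g,h)$, gives $\widehat U$.
\end{proof}

We close by showing that both non-Abelian phantom lines and flux algebras are needed.

Let $\cD=\{\I,s\}$ be the semion category. Let $K=\ZZ_4\times\ZZ_4$ act with $U=1$ and $\eta_s(\kappa,\lambda)=(-1)^{\kappa_1\lambda_2}$. This cocycle is nontrivial, so every invertible object of $\cC=\cD^K$ is transparent. Thus Abelian data and transparent data all have $\chi_\ft=1$. Take $G=\ZZ_2=\{1,g\}$ and the trivial seed. The choice
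\[
\ft(g,g)=s,\qquad u=1,\qquad v_g(\kappa,\lambda)=i^{\kappa_1\lambda_2}
\]
solves Eqs.~\eqref{e1}--\eqref{e3}. Equation~\eqref{e4} is solvable because $H^4(\ZZ_2,\Cx)=0$. The resulting extension has the nontrivial invariant in $H^2(\ZZ_2,\cA_\cE)=\ZZ_2$. No sequence of Abelian torsor functors and gluings of extensions of $\cE$ reaches it from the seed.

Next, let $\cC$ be the integer-spin part of $\mathrm{SU}(2)_k$, where $k$ is a positive multiple of $4$. Then $K=\ZZ_2$. The category $\cC$ has no nontrivial grading, so $\cA_\cE=1$ and $\Phi=\ZZ_2$. The half-integer spins form an invertible module category, on which the braiding is an $\id$-braiding with nontrivial monodromy around $\cE$. Hence $\Phi_0=\ZZ_2$, with flux algebra $\frac12\ot\frac12=0\oplus1$. Each $z\in\Hom(G,\ZZ_2)$ is realized by pulling back the grading of $\mathrm{SU}(2)_k$. By Theorem~\ref{main} and the K\"unneth formula, the number of extensions with trivial symmetry action is exactly
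\[
|\Hom(G,\ZZ_2)|\;|H^2(G,\ZZ_2)|\;|H^3(G,\Cx)|.
\]
Starting from the trivial seed, Abelian data reach only extensions with $z=1$.

\appendix
\section{Background and conventions}
\label{sec:bg}

Gradings of extensions are faithful, $\dim$ is the Frobenius--Perron dimension, and $\cC^\rev$ carries the inverse braiding. The group $\Aut(\cC)$ consists of isomorphism classes of braided autoequivalences. The group $\Pic(\cC)$ consists of classes of invertible exact module categories, regarded as bimodule categories through the braiding. We write $[A]$ for the class of ${}_A\cC$, and $\cK'$ for the centralizer of $\cK$. General terminology follows Ref.~\onlinecite{EGNO}.

\medskip
\noindent\textbf{(B1) Extension theory} (Ref.~\onlinecite{ENO}, Theorem~7.12 and Section~8; Ref.~\onlinecite{DN21}, Theorem~8.13; Ref.~\onlinecite{JMPP}). A $G$-crossed extension is the same as a $G$-graded extension with half-braidings $c_{w,-}$, $w\in\cC$, extending the braiding of $\cC$. Equivalently, it is a normalized family of invertible module categories $\cC_g$, module equivalences $\cC_g\boxtimes_\cC\cC_h\to\cC_{gh}$, and associators satisfying the pentagon equation. Equivalences are families of module equivalences with compatible tensor structures.

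The pair $({}^gy,c_{-,y})$ is characterized by the requirement that $c_{-,y}:-\ot y\to{}^gy\ot-$ be an isomorphism of right $\cC$-module functors on $\cC_g$. A homomorphism $G\to\Pic(\cC)$ admits products and associators exactly when a class in $H^3(G,\cA)$ vanishes. Their failure to satisfy the pentagon equation is then a $\Cx$-valued $4$-cocycle.

\medskip
\noindent\textbf{(B2) Morita theory} (Ref.~\onlinecite{EGNO}, Chapter~7; Ref.~\onlinecite{DN13}, Section~3; Ref.~\onlinecite{VOZ}). An indecomposable exact module category is equivalent to the category of modules over the internal endomorphism algebra of any of its nonzero objects. Right exact module functors between such categories correspond to bimodules.

The category ${}_A\cC$ is invertible exactly when $A$ is Azumaya. This means that $A\neq0$ and that the two canonical maps from its enveloping algebras to the internal endomorphisms of the object $A$ are isomorphisms. Equivalently, the functors $\cC\to{}_A\cC_A$, $w\mapsto A\ot w$, defined with either crossing, are equivalences. The first condition is the same in $\cC$ as in any tensor subcategory containing $A$. Azumaya algebras are simple, hence exact~\cite{CSZ}.

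\medskip
\noindent\textbf{(B3) Centralizers} (Refs.~\onlinecite{Mu,DGNO}; Ref.~\onlinecite{Sh}, Lemma~4.8 and Theorem~4.9). Tensor subcategories of a nondegenerate BTC $\cM$ satisfy
\[
\dim\cK\,\dim\cK'=\dim\cM,\qquad\dim(\cK\vee\cL)\,\dim(\cK\cap\cL)=\dim\cK\,\dim\cL .
\]
In particular $\cK''=\cK$. The center of any finite tensor category $\mathcal T$ is nondegenerate of dimension $(\dim\mathcal T)^2$.

Suppose $\cK$ and $\cL$ centralize each other. The braided functor $\cK\boxtimes\cL\to\cK\vee\cL$ is surjective. So every object of its target is a quotient of some $k\ot l$, and the target is the category of modules over the image of $\I$ under the right adjoint (Ref.~\onlinecite{EGNO}, Chapter~6; Ref.~\onlinecite{SY}, Section~2). That algebra has dimension $\dim(\cK\cap\cL)$. It contains the corresponding algebra for the pair $(\cK\cap\cL,\cK\cap\cL)$, which has the same dimension, so the two are equal. This says that $\cK\vee\cL\simeq\cK\boxtimes_{\cK\cap\cL}\cL$.

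In $\cZ(\cC)$, the subcategories $\cC_\pm=\{v_\pm\}$ are each other's centralizers and meet in $\cE$. Therefore $\cE'=\cC_+\vee\cC_-\simeq\cC\boxtimes_\cE\cC^\rev$, and this category has M\"uger center $\cE$.

\medskip
\noindent\textbf{(B4) The Picard group} (Ref.~\onlinecite{DN13}, Theorem~4.3; for a complete proof without semisimplicity, Ref.~\onlinecite{SY}, Theorem~D and Lemma~6.4). Invertible module categories correspond to braided autoequivalences of $\cZ(\cC)$ equipped with a trivialization on $\cC_+$. Restriction to $\cC_-$ is $\partial$. Retaining the trivialization on $\cC_+\cap\cC_-$ gives $\partial_\cE$. The map $\partial$ is equivariant for $\Aut(\cC)$, and it is bijective when $\cC$ is nondegenerate.

\medskip
\noindent\textbf{(B5) De-equivariantization} (Ref.~\onlinecite{DGNO}, Section~4; Refs.~\onlinecite{ENO,GVR}). If a BTC $\cN$ contains $\Rep G$, then $\cN_G$ is a $G$-crossed BTC of dimension $\dim\cN/|G|$, possibly not faithfully graded, with $(\cN_G)^G=\cN$. Its trivial sector is the de-equivariantization of the centralizer of $\Rep G$.

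For a finite group $\Gamma$ acting on a nondegenerate braided fusion category $\cD$, the category $\cD^\Gamma$ has a minimal nondegenerate extension exactly when the obstruction of the action in $H^4(\Gamma,\Cx)$ vanishes. This obstruction is multiplicative under $\boxtimes$ and is inverted by reversing the braiding.

\end{document}
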